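\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
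\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ZE}{Z^{\mathrm{ell}}}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title[Condensation and Coulomb Independence]{Condensation and Coulomb Independence on Toric Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rank $n$ Donaldson--Thomas partition function of a toric threefold is a weighted count of $n$-tuples of glued plane partitions. Each weight has poles in $n$ auxiliary variables, the \textit{Coulomb parameters}. Del Zotto, Nekrasov, Piazzalunga and Zabzine proposed that these variables drop out once one also sums over fluxes along compact divisors. We prove this in every rank for the $K$-theoretic partition function of every semiprojective toric Calabi--Yau threefold, and we deduce a factorization into rank one partition functions. We prove the cohomological version for all toric resolutions with nef anticanonical class. We also evaluate the elliptic partition function at roots of unity; for $\C^3$ this proves a conjecture of Benini--Bonelli--Poggi--Tanzini and Fasola--Monavari--Ricolfi. The proofs adapt graphical condensation, as used for Aztec castles in \cite{LMNT}, to weights which are not local. The poles cancel because a connected planar complex has Euler characteristic at most one.
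\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Torus localization turns the Donaldson--Thomas theory of a toric threefold $X$ into a count of plane partitions glued along their legs \cite{MNOP}. Nekrasov and Okounkov interpreted the $K$-theoretic version of this count as an index in M-theory, and related its rank $n$ generalization to fibrations by $A_{n-1}$ surfaces \cite{NO}. In rank $n$ one counts $n$-tuples, with weights that depend on $n$ new variables. Del Zotto, Nekrasov, Piazzalunga and Zabzine extended the count to include fluxes along the compact divisors of $X$ \cite{DNPZ}. They assumed that the total does not depend on the new variables. From this hypothesis they derived a factorization formula, and a comparison with five-dimensional gauge theory on the $A_{n-1}$ surface. In this paper we prove the hypothesis for toric Calabi--Yau threefolds.

Our method comes from the enumeration of perfect matchings. Graphical condensation \cite{Kuo,Spe} superimposes two matchings of a planar graph and redistributes pieces of the superposition between them. Leoni, Musiker, Neel and Turner \cite{LMNT} applied it to the Aztec castles, a lattice-indexed family of subgraphs of the dP3 brane tiling. Their argument rests on two facts: condensation never leaves the family, and it conserves a product of covering monomials. We use the same plan. The lattice is now the lattice of fluxes, and the conserved quantity is the total Chern character. The new difficulty is that our weights are not products of edge weights, so redistribution does not preserve them. We show that it cancels their poles.

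\subsection{Toric Resolutions and Framed Sheaves}

Let $X$ be a smooth toric threefold over $\C$ with character lattice $M$. We assume throughout that $X$ is quasi-projective and that its fan is supported on a strictly convex cone of dimension three. We call such an $X$ a \textbf{toric resolution}, since it is a projective resolution of an affine toric threefold. See \cite{Ful} for background.

Slicing the fan with a plane gives a triangulation $\cT$ of a convex polygon. We regard a simplex $\rho$ of $\cT$ as a set of one, two or three vertices, and write $U_\rho$ for its affine chart. A vertex $p$ gives a divisor $X_p$, which is compact when $p$ is interior. An interior edge $pp'$ gives a compact curve $C_{pp'}$. For $m\in M$, let $t^m$ be the corresponding function, and let $m(p)$ be the value of $m$ on the primitive vector of the ray through $p$.

We say that $X$ is \textbf{Calabi--Yau} if some $\one\in M$ has $\one(p)=1$ for all $p$, and we then put $\kappa=t^{\one}$. These are the semiprojective toric Calabi--Yau threefolds with a torus fixed point. They come from regular unimodular triangulations of convex lattice polygons.

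\begin{definition}
A \textbf{monomial sheaf} $I$ is a family of nonempty subsets $I_\rho\subset\Z^\rho$, one for each simplex, such that
\begin{itemize}
\item $I_\rho$ is bounded below and closed under increasing a coordinate;
\item $I_{\rho'}$ is the projection of $I_\rho$ whenever $\rho'\subset\rho$.
\end{itemize}
We identify $I$ with the coherent sheaf whose sections over $U_\rho$ are spanned by the $t^m$ with $m|_\rho\in I_\rho$. It is \textbf{framed} if $I_\rho=\Z_{\ge0}^\rho$ for every simplex $\rho$ in the boundary of the polygon.
\end{definition}

The framed sheaves are exactly the sheaves $I_Y\otimes\cO(D)$. Here $D$ is an integer combination of the compact divisors $X_p$, called the \textbf{flux}, and $I_Y$ is the ideal of a compact invariant subscheme of dimension at most one. Thus $Y$ is a collection of plane partitions, one for each triangle, with matching legs along interior edges. We write $\beta$ for its curve class. The \textbf{charge} of $I$ is
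\[
\gamma(I)=\ch(I)-1\in H_c^*(X,\Q).
\]
Its components of degrees two and four are $D$ and $\frac12D^2-\beta$.

\subsection{Higher Rank Partition Functions}

For equivariant coherent sheaves $F$ and $F'$, let $\chi(F,F')$ be the alternating sum of the characters of $\Ext^k(F,F')$. This is a formal series in the $t^m$. It is additive, it satisfies $\chi(t^mF,t^{m'}F')=t^{m'-m}\chi(F,F')$, and it is a Laurent polynomial if $F$ or $F'$ has compact support. Since $\cO$ has no higher cohomology, $\chi(\cO,\cO)$ is the sum of the $t^m$ with $m(p)\geq0$ for all $p$. For framed $I$ and $J$, the series
\[
N(I,J)=\chi(I,J)-\chi(\cO,\cO)
\]
is a Laurent polynomial. We write $\rk$ for the sum of the coefficients of a Laurent polynomial, $\CT$ for the constant term, and a bar for inversion of all variables. We also write $\chi(\gamma,\gamma')$ for the numerical Euler form on charges.

Put $t^m=e^{\langle m,s\rangle}$ with $s\in\C^3$, and $u_i=e^{a_i}$ for $1\le i\le n$. The $a_i$ are the \textbf{Coulomb parameters}. Each monomial $w$ in $t$ and $u$ has a logarithm, which is a linear form in $s$ and $a$. In the Calabi--Yau case we put $c=\log\kappa$. Let $\ee(x)$ be one of the three odd functions
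\[
x,\qquad 2\sinh\frac x2,\qquad \vartheta(x)=2\sinh\frac x2\prod_{k\ge1}(1-e^{k\varpi+x})(1-e^{k\varpi-x}),
\]
where $\operatorname{Re}\varpi<0$. For a Laurent polynomial $V=\sum n_ww$ without constant term, put $\ee(V)=\prod\ee(\log w)^{n_w}$.

\begin{definition}\label{def:Z}
The \textbf{weight} of a tuple $\bI=(I_1,\dots,I_n)$ of framed sheaves is
\[
W(\bI)=\ee(\cV(\bI)),\qquad \cV(\bI)=\sum_{i,j}u_i^{-1}u_j\,N(I_i,I_j).
\]
Let $\cP_{n,\gamma}$ be the set of tuples with $\sum_i\gamma(I_i)=\gamma$, and put
\[
Z_{n,\gamma}=\sum_{\bI\in\cP_{n,\gamma}}W(\bI).
\]
The three choices of $\ee$ give the \textbf{cohomological}, \textbf{$K$-theoretic} and \textbf{elliptic} partition functions $Z^H_{n,\gamma}$, $Z^K_{n,\gamma}$ and $\ZE_{n,\gamma}$.
\end{definition}

Here $-\cV(\bI)$ is the usual virtual tangent character. Corollary \ref{cor:CT} shows that it has no constant term, and Lemma \ref{lem:finite} shows that the sum is finite. We work with one charge at a time, so our results do not depend on how counting variables are attached to charges.

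\subsection{Earlier Work}

For $X=\C^3$, Awata and Kanno \cite{AK} conjectured a formula for $Z^K_{n,\gamma}$ in which the $a_i$ do not appear. It was proved by Fasola, Monavari and Ricolfi \cite{FMR}, who also report independent work of Arbesfeld and Kononov. They use compactness in a Quot scheme to exclude poles in the $a_i$, and then apply the rigidity principle of \cite{NO}. Sheaves with arbitrary flux do not lie in that Quot scheme, and flux cannot be omitted: Example \ref{ex:P2} shows that the terms of zero flux alone do have poles. To our knowledge, the hypothesis of \cite{DNPZ} has not been proved before for any Calabi--Yau threefold with a compact divisor.

The elliptic partition function of $\C^3$ was studied by Benini, Bonelli, Poggi and Tanzini \cite{BBPT}, who conjectured its value when $\kappa^n=1$. The case $\kappa=1$ is proved in \cite{FMR}. The general case is reduced there to a further conjecture, that the answer does not depend on the elliptic parameter.

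Several ingredients below have precedents. Condensation was applied to the unweighted vertex by Jenne, Webb and Young \cite{JWY}, and to rank two box counting by Benko and Young \cite{BY}. Exchanging connected pieces of two order ideals is the cell transfer of Lam and Pylyavskyy \cite{LP}. Such pieces give the projective lines in the rank two fixed loci of Gholampour, Kool and Young \cite{GKY}, and they describe tangent vectors to Hilbert schemes in \cite{RS}. Proposition \ref{prop:Ext} is a global form of the description of syzygies by staircase surfaces \cite{MS}.

\subsection{Main Results}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X$ be Calabi--Yau. For every $n$ and $\gamma$, the partition function $Z^K_{n,\gamma}$ does not depend on the Coulomb parameters. With $y=-e^{c/2}$, it is given by
\begin{equation}\label{eq:main}
Z^K_{n,\gamma}=\sum_{\bI\in\cP_{n,\gamma}}\ \prod_iW(I_i)\prod_{i<j}y^{-\rk N(I_i,I_j)}.
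\end{equation}
\end{theorem}

In addition, we obtain:
\begin{itemize}
\item A factorization of the rank $n$ generating series into $n$ shifted copies of the rank one series, summed over fluxes (Corollary \ref{cor:factor}).
\item Polynomiality of $Z^H_{n,\gamma}$ in the $a_i$ for every toric resolution, and independence of the $a_i$ when $-K_X$ is nef (Theorem \ref{thm:nef}). The nefness assumption cannot be dropped.
\item An evaluation of $\ZE_{n,\gamma}$ at $\kappa^n=1$ (Theorem \ref{thm:ell}). It proves the two conjectures on $\C^3$ just described. It holds for all charges when $X$ is Calabi--Yau without compact divisors, and under a congruence condition on the charge otherwise.
\end{itemize}
For threefolds which are not Calabi--Yau, our $K$-theoretic result is only partial; see Remark \ref{rmk:even}.

Section \ref{sec:height} encodes monomial sheaves as height functions on a disc and computes $\chi(I,J)$ from them. Section \ref{sec:cond} proves a condensation theorem for the weights $W$. We apply it to the $K$-theoretic and cohomological partition functions in Section \ref{sec:coulomb}, and to the elliptic one in Section \ref{sec:ell}. Section \ref{sec:questions} lists some remaining problems.

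\section{Height Functions and the Euler Form}\label{sec:height}

The main result of this section expresses each coefficient of $N(I,J)$ through Euler characteristics of planar regions.

\subsection{The Disc of Sites}

For $S\subset\rho$, let $\delta_S\in\Z^\rho$ be its indicator vector, and put $\one=\delta_\rho$. We will only consider finitely many monomial sheaves at once. Choose an integer $L>0$ so large that, for each of these sheaves $I$ and each triangle $\sigma$, any two coordinates of any two minimal elements of $I_\sigma$ differ by less than $L$. Define
\[
H_\rho=\bigl\{v\in\{0,\dots,L\}^\rho:\ \min v=0\bigr\}.
\]
We call its elements \textbf{sites} and regard them as points of $\Z^\rho/\Z\one$. Two sites are \textbf{adjacent} if they differ modulo $\one$ by $\delta_S$, for a nonempty proper subset $S\subset\rho$. Three mutually adjacent sites span a triangle.

If $\rho$ is a triangle, then $H_\rho$ is a regular hexagon in the triangular lattice. If $\rho$ is an edge it is a path, and if $\rho$ is a vertex it is a point. For $\rho'\subset\rho$, embed $H_{\rho'}$ in $H_\rho$ by setting the missing coordinates equal to $L$. The three vertices of a triangle become alternate corners of its hexagon, and the three edges become the boundary paths between these corners. Gluing the hexagons according to $\cT$ therefore gives a triangulated disc $\Sigma$. Its boundary is the union of the paths $H_\rho$ over the boundary edges of $\cT$.

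A set of sites always stands for the full subcomplex which it spans, and $\eu$ denotes the Euler characteristic. A connected subcomplex $K$ of a disc has $H_2(K)=0$, so
\begin{equation}\label{eq:planar}
\eu(K)\le1 .
\end{equation}

\subsection{Heights}

The \textbf{height} of a monomial sheaf $I$ at $v\in H_\rho$ is
\[
h_I(v)=\min\{k\in\Z:\ v+k\one\in I_\rho\},
\]
and the \textbf{lift} of $v$ is $\hat v=v+h_I(v)\one$. For $z\in\Z^\rho$, let $r(z)\in H_\rho$ be the site with coordinates $\min(z_p-\min z,\,L)$.

\begin{lemma}\label{lem:height}
\begin{enumerate}
\item[(a)] The height is a well-defined function on the sites of $\Sigma$, and $z\in I_\rho$ if and only if $\min z\ge h_I(r(z))$.
\item[(b)] The lifts of adjacent sites $v,v'$ are comparable in $\Z^\rho$. The difference $h_I(v')-h_I(v)$ lies in a set of two consecutive integers which does not depend on $I$.
\item[(c)] The sites $r(z)$ and $r(z+\delta_{\{p\}})$ are equal or adjacent.
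\end{enumerate}
\end{lemma}

\begin{proof}
For any $v\in\Z^\rho$ with $\min v=0$, the least $k$ with $v+k\one\in I_\rho$ is $\min_g\max_p(g_p-v_p)$, where $g$ runs over the minimal elements of $I_\sigma$ for a triangle $\sigma\supset\rho$. By the choice of $L$, an index with $v_p\geq L$ never attains the maximum. Such a coordinate may thus be replaced by $L$ or omitted, which gives (a).

If $v'\equiv v+\delta_S$, then $\hat v+\delta_S\in I_\rho$, while $\hat v+\delta_S-2\cdot\one\le\hat v-\one\notin I_\rho$. So $\hat v'$ is $\hat v+\delta_S$ or $\hat v+\delta_S-\one$, which gives (b).

If increasing $z_p$ does not change $\min z$, then $r(z)$ changes by $0$ or $\delta_{\{p\}}$. Otherwise it changes by $-\delta_S$ for some $S\subset\rho\setminus\{p\}$. This gives (c).
\end{proof}

\subsection{The Euler Form}

\begin{proposition}\label{prop:Ext}
Let $I$ and $J$ be monomial sheaves, and put $G=h_I-h_J$. Then
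\[
\CT\chi(I,J)=1-\eu\{G<0\}.
\]
\end{proposition}

\begin{proof}
As $\sigma$ runs over the triangles, the charts $U_\sigma$ cover $X$ and the hexagons $H_\sigma$ cover $\Sigma$. The two covers have the same intersection pattern, if we let $U_\emptyset$ be the torus and $H_\emptyset$ be empty. By Mayer--Vietoris and inclusion--exclusion, it suffices to prove the formula with $U_\rho$ and $H_\rho$ in place of $X$ and $\Sigma$. For $\rho=\emptyset$ both sides equal $1$.

Otherwise, the invariant part of $\Ext$ on $U_\rho$ is the degree zero part of $\Ext$ between the $\Z^\rho$-graded modules spanned by $I_\rho$ and $J_\rho$ over a polynomial ring. In a graded free resolution of the first module, the signed number of generators of degree $z$ is
\[
b(z)=\sum_{S\subset\rho,\ z-\delta_S\in I_\rho}(-1)^{|S|}.
\]
So the left side equals $\sum_{z\in J_\rho}b(z)$.

Lift the sites using $I$. By Lemma \ref{lem:height}(b), the lifts of the vertices of a cell $F$ of $H_\rho$ form a chain. Let $\hat F$ be the largest of them. We claim that
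\begin{equation}\label{eq:betti}
b(z)=\sum_{F:\ \hat F=z}(-1)^{\dim F}.
\end{equation}
Both sides vanish if $z\notin I_\rho$ or $z-\one\in I_\rho$. In the remaining case put $v=z-(\min z)\one$, and let $\Pi$ be the poset of nonempty $S$ with $z-\delta_S\in I_\rho$. If $v$ is a site, then $z=\hat v$. The cells with $\hat F=z$ then correspond to the chains, including the empty chain, in the subposet
\[
\Pi'=\{S\in\Pi:\ v-\delta_S\text{ is a site modulo }\one\}.
\]
In that case the right side of \eqref{eq:betti} is $1-\eu(\Pi')$.

Suppose that $\max v<L$. Then $\Pi'=\Pi$ is the poset of nonempty faces of a simplicial complex, and $1-\eu(\Pi)=b(z)$.

Suppose instead that $v_p\ge L$ for some $p$. Then $z_p$ exceeds the $p$-th coordinate of every minimal element of $I_\rho$. So adding $p$ to $S$ does not affect whether $z-\delta_S\in I_\rho$, and $b(z)=0$. If $\max v>L$, there is no cell with $\hat F=z$. If $\max v=L$, then $v-\delta_S$ is a site modulo $\one$ exactly when $S$ contains no index at which $v$ is $0$, or contains every index at which $v$ is $L$. Hence $\Pi'$ contains $\{p\}$ and is closed under $S\mapsto S\cup\{p\}$. It is therefore contractible, and \eqref{eq:betti} follows.

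Finally, $\hat v\in J_\rho$ if and only if $G(v)\ge0$. Thus $\hat F\in J_\rho$ if and only if $F$ is not a cell of $\{G<0\}$. Summing \eqref{eq:betti} over $z\in J_\rho$ gives $\eu(H_\rho)-\eu(H_\rho\cap\{G<0\})$, and $\eu(H_\rho)=1$.
\end{proof}

By Lemma \ref{lem:height}(b), the function $G$ changes by at most $1$ between adjacent sites. So it has constant sign on each connected component of $\{G\ne0\}$. We call a component \textbf{outer} if it meets $\partial\Sigma$, and \textbf{inner} otherwise.

\begin{corollary}\label{cor:CT}
Let $I$ and $J$ be framed, let $m\in M$, and put $G=h_I-h_{t^mJ}$. Then
\[
\CT\,t^mN(I,J)=\sum_{K\text{ outer}}\bigl(1-\eu(K)\bigr)-\sum_{K\text{ inner}}\eu(K),
\]
where $K$ runs over the negative components. The same sum over the positive components is $\CT\,t^{-m}N(J,I)$. In particular, $N(I,I)$ has no constant term. If $X$ is Calabi--Yau, it contains no power of $\kappa$.
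\end{corollary}

\begin{proof}
On a boundary edge $pp'$ we have $G(v)=-\max(m(p)-v_p,\,m(p')-v_{p'})$. This moves monotonically from $-m(p)$ to $-m(p')$ along $H_{pp'}$. The vertices with $m(p)>0$ are those in an open half-plane, and the polygon is convex. Hence $\partial\Sigma\cap\{G<0\}$ is connected or empty. So there is exactly one negative outer component if $m$ takes a positive value, and there is none otherwise.

The number $\CT\chi(\cO,t^m\cO)$ is $0$ in the first case and $1$ in the second. Subtracting it from $\CT\chi(I,t^mJ)=1-\eu\{G<0\}$ gives the formula. The proof for positive components is the same. For the last two statements, take $I=J$ and $m=0$ or $m\in\Z\one$. Then $G$ is constant, and the formula gives zero.
\end{proof}

\section{Condensations on Framed Sheaves}\label{sec:cond}

We now define the moves of condensation, check that they preserve the family $\cP_{n,\gamma}$, and compute their effect on weights.

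\subsection{Charges}

\begin{lemma}\label{lem:finite}
For every flux $D\neq0$, the class $-D^2$ is a nonzero combination of compact curves with nonnegative coefficients. Each set $\cP_{n,\gamma}$ is finite.
\end{lemma}

\begin{proof}
Choose $m\in M$ with $m(p)>0$ for all $p$. Write $D=\sum\lambda_pm(p)X_p$, where $\lambda_p=0$ on the boundary. The divisor $\sum m(p)X_p$ is principal, so
\[
-D^2=\sum_{pp'\text{ interior}}m(p)m(p')\,(\lambda_p-\lambda_{p'})^2\,C_{pp'} .
\]
This proves the first statement, and shows that $-H\cdot D^2$ is a positive definite form for ample $H$. The total charge fixes $\sum_i(H\cdot\beta_i-\frac12H\cdot D_i^2)$. Hence there are finitely many choices for the fluxes and for the legs of the $Y_i$. Once these are chosen, the degree six part of the charge fixes the total number of remaining boxes.
\end{proof}

\subsection{Swaps}

Let $I$ and $J$ be monomial sheaves, and let $K$ be a component of $\{h_I-h_J\ne0\}$. Define $I'_\rho$ to agree with $J_\rho$ at the points $z$ with $r(z)\in K$, and with $I_\rho$ at all other points. Define $J'$ symmetrically. We call $(I',J')$ the \textbf{swap} of $(I,J)$ along $K$. In terms of lozenge tilings, the two tilings exchange their parts inside $K$.

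\begin{lemma}\label{lem:swap}
The families $I'$ and $J'$ are monomial sheaves. If $K$ is inner, they agree with $I$ and $J$ on all boundary simplices. If $K$ is inner and negative, then $I/I'\cong J'/J$ is a sheaf $\cK$ with compact support.
\end{lemma}

\begin{proof}
Let $z\in I'_\rho$ and $z'=z+\delta_{\{p\}}$. If $r(z)$ and $r(z')$ both lie in $K$, or both lie outside $K$, then clearly $z'\in I'_\rho$. Otherwise these two sites are adjacent by Lemma \ref{lem:height}(c), so $h_I=h_J$ at the one outside $K$. Then $I'_\rho$ agrees with $J_\rho$ at both points, and again $z'\in I'_\rho$. The set $I'_\rho$ is nonempty and bounded below, since it lies between $I_\rho\cap J_\rho$ and $I_\rho\cup J_\rho$.

Let $\rho'\subset\rho$, and extend $z\in\Z^{\rho'}$ to $\Z^\rho$ by sufficiently large coordinates. This changes neither $\min z$ nor $r(z)$. By Lemma \ref{lem:height}(a), the extension lies in $I'_\rho$ if and only if $z\in I'_{\rho'}$. So $I'_{\rho'}$ is the projection of $I'_\rho$. The same argument applies to $J'$.

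If $K$ is inner and $\rho$ is a boundary simplex, then $H_\rho$ does not meet $K$, so nothing changes on $U_\rho$. If $K$ is also negative, then both quotients have as basis the $z\in I_\rho\setminus J_\rho$ with $r(z)\in K$. They vanish on the charts of all boundary simplices, so their support is compact.
\end{proof}

Now fix $n$ and $\gamma$, two indices $i\ne j$, and $m\in M$. Choose $L$ large enough for $I_i$ and $t^mI_j$, for all $\bI\in\cP_{n,\gamma}$. An \textbf{$(i,j,m)$-swap} of $\bI$ swaps the pair $(I_i,t^mI_j)$ along an inner component of $\{G\ne0\}$, where
\[
G=h_{I_i}-h_{t^mI_j}.
\]
By Lemma \ref{lem:swap}, the new tuple is framed and has the same total charge. The fluxes of $I_i$ and $I_j$ change when the component contains an interior vertex of $\cT$. This is the reason for summing over fluxes.

A swap changes the sign of $G$ on one component and has no other effect on $G$. So $\cP_{n,\gamma}$ is partitioned into \textbf{$(i,j,m)$-classes}, and a class with $g$ inner components has $2^g$ elements.

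\subsection{The Condensation Theorem}

\begin{theorem}\label{thm:cond}
Let $\cC$ be an $(i,j,m)$-class, and put $x=a_j-a_i-\langle m,s\rangle$. Along the hyperplane $x=0$, the sum $\sum_{\bI\in\cC}W(\bI)$ vanishes to order at least
\[
\sum_{K\text{ outer}}\bigl(1-\eu(K)\bigr)\ \geq\ 0 .
\]
In particular, $Z_{n,\gamma}$ has no pole along this hyperplane.
\end{theorem}

\begin{proof}
Let $K_1,\dots,K_g$ be the inner components, and put $\epsilon_\nu=\eu(K_\nu)$. Let $\bI$ be the member of $\cC$ for which all of them are negative, and let $\cK_1,\dots,\cK_g$ be the sheaves from Lemma \ref{lem:swap}. For $S\subset\{1,\dots,g\}$, let $\bI_S$ be obtained by swapping along the $K_\nu$ with $\nu\in S$.

We first interpolate between the members of $\cC$. Introduce variables $\xi_1,\dots,\xi_g$ and put
\[
E_0=\sum_ku_k\,\cO,\qquad E(\xi)=\sum_ku_kI_k+u_i\sum_\nu(e^{\xi_\nu}-1)\,\cK_\nu .
\]
Extend $\chi$ to such combinations, inverting the variables in the first argument, and define
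\[
\cV(\xi)=\chi(E(\xi),E(\xi))-\chi(E_0,E_0).
\]
Substitute $u_j=u_it^me^x$. Since the $\cK_\nu$ have compact support, $\cV(\xi)$ is a Laurent polynomial in $t$, $e^x$, the $e^{\xi_\nu}$, and the $u_k$ with $k\ne j$. Write $|_S$ for the substitution $\xi_\nu=x$ for $\nu\in S$ and $\xi_\nu=0$ otherwise. It moves $\cK_\nu$ from $I_i$ to $t^mI_j$ for each $\nu\in S$. Hence $\cV(\xi)|_S=\cV(\bI_S)$.

Split $\cV(\xi)=\cV^0+\cV^\times$, where $\cV^0$ consists of the monomials in $e^x$ and the $e^{\xi_\nu}$ alone. For generic $s$ and generic $a_k$ with $k\neq j$, the function
\[
\Psi(x,\xi)=\ee(\cV^\times)
\]
is holomorphic near $x=\xi_1=\dots=\xi_g=0$. Let $o_+$ and $o_-$ be the sums of $1-\eu(K)$ over the positive and the negative outer components. They do not depend on $S$. By Corollary \ref{cor:CT},
\[
\cV^0|_S=\Bigl(o_--\sum_{\nu\notin S}\epsilon_\nu\Bigr)e^x+\Bigl(o_+-\sum_{\nu\in S}\epsilon_\nu\Bigr)e^{-x}.
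\]
Since $\ee$ is odd, it follows that
\[
\sum_SW(\bI_S)=(-1)^{o_+}\,\ee(x)^{o_++o_-}\ \partial_1\cdots\partial_g\Psi,
\]
where
\[
\partial_\nu f=\frac{f|_{\xi_\nu=0}+(-1)^{\epsilon_\nu}f|_{\xi_\nu=x}}{\ee(x)^{\epsilon_\nu}} .
\]

By \eqref{eq:planar} we have $\epsilon_\nu\le1$. If $\epsilon_\nu\le0$, then $\partial_\nu$ clearly takes holomorphic germs to holomorphic germs. If $\epsilon_\nu=1$, then the numerator vanishes at $x=0$ and the denominator has a simple zero there, so the same is true. Thus $\partial_1\cdots\partial_g\Psi$ is holomorphic at $x=0$. Finally $o_++o_-\ge0$, again by \eqref{eq:planar}.
\end{proof}

\begin{remark}
The proof is unchanged if $W(\bI)$ is multiplied by a descendent insertion, that is, by a polynomial in the Adams operations of the restrictions of $\sum u_kI_k$ to the fixed points. Such a factor can be absorbed into $\Psi$.
\end{remark}

\section{Coulomb Independence}\label{sec:coulomb}

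Having removed the poles, we need only control the weights at infinity.

\subsection{Weights in the Calabi--Yau Case}

Let $X$ be Calabi--Yau. Its canonical sheaf is $\kappa\cO$. The classes $I-\cO$ and $J-\cO$ have compact support, so Serre duality gives
\begin{equation}\label{eq:serre}
N(J,I)=-\kappa^{-1}\,\overline{N(I,J)} .
\end{equation}
Write $N(I_i,I_j)=\sum_mn^{ij}_mt^m$, and put $\phi(x)=-\ee(x)/\ee(x+c)$. Then
\begin{equation}\label{eq:pairs}
W(\bI)=\prod_iW(I_i)\prod_{i<j}\prod_m\phi\bigl(a_j-a_i+\langle m,s\rangle\bigr)^{n^{ij}_m}.
\end{equation}
By \eqref{eq:serre}, the factor attached to $i<j$ is unchanged if we compute it with the roles of $i$ and $j$ exchanged.

The involution $w\mapsto\kappa^{-1}\bar w$ fixes no monomial. So by \eqref{eq:serre} and Corollary \ref{cor:CT} we may write
\begin{equation}\label{eq:half}
\cV(\bI)=\cA-\kappa^{-1}\bar\cA,
\end{equation}
where $\cA$ contains no power of $\kappa$. In particular, at $c=0$ the weight $W(\bI)$ becomes the sign
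\[
\sgn(\bI)=(-1)^{\rk\cA}.
\]

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\ee(x)=2\sinh(x/2)$ we have
\[
\phi(x)=\frac{e^x-1}{y\,e^x-y^{-1}} .
\]
By \eqref{eq:pairs}, each weight is therefore a rational function of $u_1,\dots,u_n$. Its poles lie on divisors $u_j=u_it^m$, and it has finite limits as any one $u_j$ tends to $0$ or $\infty$. By Theorem \ref{thm:cond}, the sum $Z^K_{n,\gamma}$ has no pole on these divisors. As a function of each $u_j$ it is thus regular on $\PP^1$, and hence constant.

To find its value, let $u_j/u_i\to\infty$ for all $i<j$. Every factor $\phi$ in \eqref{eq:pairs} tends to $y^{-1}$, which gives \eqref{eq:main}.
\end{proof}

We now rewrite \eqref{eq:main} as a product. Let $\mathbf{x}^\gamma$ be formal monomials, and put $q=\mathbf{x}^{-[\mathrm{pt}]}$ and $Q^\beta=\mathbf{x}^{-\beta}$. The rank one series without flux is
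\[
\mathcal{Z}(q,Q)=\sum_YW(I_Y)\,q^{\chi(\cO_Y)}Q^{\beta}.
\]
For a divisor $B$, the argument $Qz^B$ stands for the substitution $Q^\beta\mapsto Q^\beta z^{B\cdot\beta}$.

\begin{corollary}[Factorization]\label{cor:factor}
Let $X$ be Calabi--Yau, and put $\theta(D)=\frac16D^3+\frac1{12}c_2(X)\cdot D$. Then
\[
\sum_\gamma Z^K_{n,\gamma}\,\mathbf{x}^\gamma=\sum_{D_1,\dots,D_n}\ \prod_{i<j}y^{-\theta(D_j-D_i)}\ \prod_{i=1}^n\mathbf{x}^{\gamma(\cO(D_i))}\,\mathcal{Z}\bigl(qy^{2i-n-1},\,Q\,q^{D_i}y^{B_i}\bigr),
\]
where the sum is over fluxes and $B_i=\sum_{j>i}(D_j-D_i)+\sum_{j<i}(D_i-D_j)$.
\end{corollary}

\begin{proof}
Let $I_i=I_{Y_i}\otimes\cO(D_i)$. Then $W(I_i)=W(I_{Y_i})$. By Riemann--Roch,
\begin{align*}
\mathbf{x}^{\gamma(I_i)}&=\mathbf{x}^{\gamma(\cO(D_i))}\,q^{\chi(\cO_{Y_i})+D_i\cdot\beta_i}\,Q^{\beta_i},\\
\rk N(I_i,I_j)&=\theta(D_j-D_i)+\chi(\cO_{Y_i})-\chi(\cO_{Y_j})-(D_j-D_i)\cdot(\beta_i+\beta_j).
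\end{align*}
Substitute these into \eqref{eq:main} and sum over each $Y_i$.
\end{proof}

The $n$ factors correspond to the $n$ fixed points of the $A_{n-1}$ surface. This is the type of factorization which \cite{DNPZ} derives from the hypothesis.

\subsection{General Toric Resolutions}

\begin{theorem}\label{thm:nef}
For every toric resolution $X$, the function $Z^H_{n,\gamma}$ is a polynomial in $a_1,\dots,a_n$ over $\Q(s)$. If $-K_X$ is nef, it does not depend on the $a_i$. If $-K_X$ is ample and $n\geq2$, it vanishes unless $\gamma$ is the total charge of a tuple with equal fluxes and no curves.
\end{theorem}

\begin{proof}
The function is rational, and its only possible poles involving the $a_i$ are those excluded by Theorem \ref{thm:cond}. So it is a polynomial.

The part of $W(\bI)$ which depends on $a_j-a_i$ has degree $d_{ij}=\rk N(I_i,I_j)+\rk N(I_j,I_i)$ in that variable. By Riemann--Roch,
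\begin{equation}\label{eq:dij}
d_{ij}=c_1(X)\cdot\Bigl(\tfrac12(D_i-D_j)^2-\beta_i-\beta_j\Bigr).
\end{equation}
If $-K_X$ is nef, then $d_{ij}\le0$ by Lemma \ref{lem:finite}. Every weight is then bounded as one variable $a_j$ tends to infinity, so the polynomial is constant.

Now put $a_i=i\lambda$ and let $\lambda\to\infty$. Only the tuples with all $d_{ij}=0$ survive. When $-K_X$ is ample, this forces $\beta_i=0$ and $D_i=D_j$ for all $i,j$.
\end{proof}

For example, the last statement applies to the blowup of $\C^3$ at the origin.

\begin{remark}\label{rmk:even}
Suppose that $-K_X$ is nef, that $n$ is even, and that the total flux $D=\sum D_i$ is zero. Then $Z^K_{n,\gamma}$ is also independent of the $a_i$. Indeed, the shift $a_j\mapsto a_j+2\pi\ii$ multiplies $W(\bI)$ by $-1$ to the power
\[
\sum_{i\ne j}d_{ij}=c_1(X)\cdot\Bigl(\gamma_4+\tfrac n2D_j^2-D_jD-(n-2)\beta_j\Bigr),
\]
where $\gamma_4$ is the degree four part of $\gamma$. The number $\frac12c_1(X)\cdot D_j^2$ is an integer by \eqref{eq:dij}, so this sign is the same for all tuples. Theorem \ref{thm:cond} then excludes all poles in the $a_j$, and $d_{ij}\leq0$ gives boundedness as before.
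\end{remark}

\subsection{Examples}

The first example shows that the sum over fluxes is needed. The second shows that some positivity of $-K_X$ is needed.

\begin{example}\label{ex:P2}
Let $X$ be the total space of $\cO_{\PP^2}(-3)$, with zero section $D$. Take $n=2$ and $\gamma=\gamma(\cO(D))+\gamma(\cO(-D))$. A tuple of this charge has fluxes $(kD,-kD)$ and curves of total degree $3-3k^2$. So the only tuples with nonzero flux are $(\cO(-D),\cO(D))$ and its reverse.

Let $\mu$ run over the ten cubic monomials, regarded as functions on $X$. One of them is $\kappa$. We have
\[
N(\cO(-D),\cO(D))=\chi(\cO,\cO_D(D))+\chi(\cO,\cO_D(2D))=\kappa^{-1}\Bigl(1+\sum_\mu\mu^{-1}\Bigr).
\]
With $u=u_2/u_1$, the weight of the first tuple is
\[
-\frac{\ee(u\kappa^{-1})}{\ee(u)}\prod_\mu\frac{\ee(u\kappa^{-1}\mu^{-1})}{\ee(u\mu^{-1})},
\]
and the weight of the second is obtained by inverting $u$. The poles at $u=1$ cancel each other. The pole at $u=\mu$, for $\mu\ne\kappa$, occurs only in the first tuple. By Theorem \ref{thm:cond}, the sum over the tuples of zero flux must have the opposite pole.
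\end{example}

\begin{example}
Let $X$ be the total space of $\cO(-2)\oplus\cO(-2)$ over $C=\PP^1$, so that $K_X\cdot C=2$. Take $n=2$ and $\gamma=\gamma(I_C)$. The only tuples are $(I_C,\cO)$ and $(\cO,I_C)$. We have $N(\cO,I_C)=-1$. By Serre duality, $N(I_C,\cO)$ is a sum of three monomials $e^{x_1}+e^{x_2}+e^{x_3}$. With $a=a_2-a_1$,
\[
Z^H_{2,\gamma}=W(I_C)\,\frac{\prod_k(x_k-a)-\prod_k(x_k+a)}{a}=-2\,W(I_C)\,(a^2+x_1x_2+x_1x_3+x_2x_3).
\]
This is a polynomial in $a$, but it is not constant.
\end{example}

\section{The Elliptic Partition Function}\label{sec:ell}

In this section $X$ is Calabi--Yau and $\ee=\vartheta$. Fix $k\in\Z$, and put $d=\gcd(k,n)$ and $\ell=n/d$. We restrict to $c=2\pi\ii k/n$, where $\kappa$ is a root of unity of order $\ell$. Call $\gamma$ \textbf{admissible} if $\ell$ divides $\chi(\gamma,\gamma(I))$ for every framed $I$. If $X$ has no compact divisor, then this pairing vanishes and every charge is admissible.

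\begin{theorem}\label{thm:ell}
If $\gamma$ is admissible, then on the hyperplane $c=2\pi\ii k/n$ we have
\[
\ZE_{n,\gamma}=\sum_{\bJ\in\cP_{d,\gamma/\ell}}\sgn(\bJ)^{\ell(\ell+k/d)} .
\]
In particular, this function does not depend on $a$, $s$ or $\varpi$. For $X=\C^3$,
\begin{equation}\label{eq:C3}
\sum_{b\ge0}\ZE_{n,-b[\mathrm{pt}]}\,q^b=\mathsf{M}\bigl((-1)^{\ell(n+k)}q^{\ell}\bigr)^{d},
\end{equation}
where $\mathsf{M}(q)=\prod_{j\ge1}(1-q^j)^{-j}$ is MacMahon's function.
\end{theorem}

Formula \eqref{eq:C3} is the one conjectured in \cite{BBPT}, and the independence of $\varpi$ is the conjecture of \cite{FMR}. We first show that the function is constant in $a$, and then evaluate it at a point where almost all classes cancel.

The zeros of $\vartheta$ are simple and form the lattice $\Lambda=2\pi\ii\Z+\varpi\Z$. We have $\vartheta(x+2\pi\ii)=-\vartheta(x)$ and $\vartheta(x+\varpi)=-e^{-x-\varpi/2}\vartheta(x)$, so
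\begin{equation}\label{eq:quasi}
\phi(x+2\pi\ii)=\phi(x),\qquad\phi(x+\varpi)=\kappa\,\phi(x).
\end{equation}
Fix a point $s^0$ with $c=2\pi\ii k/n$, general enough that $\langle m,s^0\rangle\in\Q\Lambda$ only for $m\in\Z\one$. Such points are dense in the hyperplane, so it suffices to prove the theorem at $s^0$. By Corollary \ref{cor:CT}, all rank one weights are holomorphic at $s^0$.

\subsection{Constancy}

\begin{lemma}\label{lem:const}
If $\gamma$ is admissible, then $\ZE_{n,\gamma}(a,s^0)$ does not depend on $a$.
\end{lemma}

\begin{proof}
By \eqref{eq:pairs} and \eqref{eq:quasi}, each weight is $2\pi\ii$-periodic in each $a_j$. So Theorem \ref{thm:cond} shows that $\ZE_{n,\gamma}$, as a function of $(a,s)$, has no pole along any hyperplane
\begin{equation}\label{eq:hyp}
a_j-a_i-\langle m,s\rangle\in2\pi\ii\Z .
\end{equation}
Take a general point of such a hyperplane within the slice $s=s^0$. By the choice of $s^0$, every polar hyperplane of a weight through this point is again of the form \eqref{eq:hyp}. Hence $\ZE_{n,\gamma}$ is holomorphic near the point, and so is its restriction to the slice.

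The shift $a_j\mapsto a_j+\varpi$ multiplies $W(\bI)$ by $\kappa$ to the power
\[
\sum_i\rk N(I_i,I_j)=\chi(\gamma,\cO)+n\,\chi(\cO,\gamma(I_j))+\chi(\gamma,\gamma(I_j)).
\]
The last two terms are divisible by $\ell$. So at $s^0$ all weights are multiplied by the same root of unity. Every possible pole in the slice is a translate of one already excluded. Thus $\ZE_{n,\gamma}(a,s^0)$ is entire in $a$, and its absolute value is $\Lambda$-periodic in each variable. It is therefore constant.
\end{proof}

\subsection{Condensation at a Special Point}

Index the $n$ sheaves as $I_{l,j}$, with $1\le l\le d$ and $j\in\Z/\ell$. The \textbf{special point} is
\[
s=s^0,\qquad a_{l,j}=b_l+jc\quad(0\le j<\ell),
\]
with $b_1,\dots,b_d$ general. Call a tuple \textbf{diagonal} if $I_{l,j}$ does not depend on $j$.

\begin{lemma}\label{lem:diag}
The sum of $W(\bI)$ over the nondiagonal tuples in $\cP_{n,\gamma}$ is holomorphic near the special point and vanishes at it.
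\end{lemma}

\begin{proof}
Every polar hyperplane of a weight through the special point has the form \eqref{eq:hyp}, with indices $(l,j)$ and $(l,j')$ and with $m=k'\one$, where $k'\equiv j'-j\pmod\ell$. Call the corresponding swaps \textbf{resonant}. A single $L$ serves for all of them. Let $\cC$ be an equivalence class under all resonant swaps. By Theorem \ref{thm:cond} and periodicity, $W_\cC=\sum_{\bI\in\cC}W(\bI)$ has no pole along any of these hyperplanes. So it is holomorphic near the special point.

A diagonal tuple admits no resonant swap, because the relevant functions $G$ are constant. Suppose then that $\cC$ consists of nondiagonal tuples. Choose $\bI\in\cC$ and $l$ such that the sheaves $I_{l,j}$ are not all equal. For $j\in\Z$, let $h_j$ be the height of $I_{l,\,j\bmod\ell}$. A resonant swap within the $l$-th group exchanges $h_j+j$ and $h_{j'}+j'$ on a set of sites, together with all their shifts by multiples of $\ell$. Hence, at each site $v$, the two quantities
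\begin{equation}\label{eq:inv}
\text{the multiset }\{h_j(v)+j:\ j\in\Z\}\qquad\text{and}\qquad\sum_{j=0}^{\ell-1}h_j(v)
\end{equation}
are the same for all members of $\cC$.

On $\partial\Sigma$ all the $h_j$ vanish. Choose a shortest path $v_0,\dots,v_R$ from $\partial\Sigma$ to a site at which the heights $h_j$ of $\bI$ are not all equal. We claim that every member of $\cC$ has the same heights $h_j$ as $\bI$ along this path.

Assume this at $v_{\nu-1}$, where the heights do not depend on $j$. By Lemma \ref{lem:height}(b), there is an integer $\psi$, common to all members of $\cC$, such that $h_j(v_\nu)=\psi+\eta_j$ with $\eta_j\in\{0,1\}$. The multiplicity of $\psi+j+1$ in the multiset \eqref{eq:inv} at $v_\nu$ is $\eta_j+1-\eta_{j+1}$. So the multiset determines the sequence $(\eta_j)$ up to an additive constant, and the sum in \eqref{eq:inv} determines the constant. This proves the claim.

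At $v_R$ the sequence $(\eta_j)$ is periodic and not constant, so $\eta_j=1$ and $\eta_{j+1}=0$ for some $j$. Consider the resonant swaps between $(l,j)$ and $(l,j+1)$ with $m=\one$. For every member of $\cC$, the function $G=h_j-h_{j+1}-1$ equals $-1$ on $\partial\Sigma$ and $0$ at $v_R$. Its outer component $K$ contains the boundary circle and misses an interior site, so $\eu(K)\le0$. By Theorem \ref{thm:cond}, the function $W_\cC$ vanishes on the corresponding hyperplane through the special point. Hence it vanishes at the point.
\end{proof}

\subsection{Proof of the Elliptic Theorem}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
By Lemmas \ref{lem:const} and \ref{lem:diag}, it remains to compute the weight of a diagonal tuple $\bI$ at the special point. Such a tuple is obtained by repeating $\ell$ times each entry of some $\bJ\in\cP_{d,\gamma/\ell}$.

Give $\bJ$ the Coulomb parameters $b_l$, and write $\cV(\bJ)=\cA-\kappa^{-1}\bar\cA$ as in \eqref{eq:half}. With $a_{l,j}=b_l+jc$ we have
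\[
\cV(\bI)=\sum_{j,j'=0}^{\ell-1}\kappa^{j'-j}\,\cV(\bJ).
\]
No factor of $W(\bI)$ vanishes at the special point, since $\cA$ contains no power of $\kappa$. A monomial $e^x$ of $\cA$ contributes
\[
\prod_{j,j'=0}^{\ell-1}\phi\bigl(x+(j'-j)c\bigr)=\prod_{j=0}^{\ell-1}(-1)^\ell\frac{\vartheta(x-jc)}{\vartheta(x-jc+\ell c)}=(-1)^{\ell(\ell+k/d)},
\]
because $\ell c=2\pi\ii k/d$. Thus $W(\bI)=\sgn(\bJ)^{\ell(\ell+k/d)}$, which proves the first formula.

For $X=\C^3$, the tuple $\bJ$ consists of finite plane partitions $\pi_1,\dots,\pi_d$. At $c=0$, the rank one weight of $\pi_l$ is $(-1)^{|\pi_l|}$ by \cite{MNOP}. Also $\rk N(J_l,J_{l'})=|\pi_l|-|\pi_{l'}|$. So \eqref{eq:pairs} gives $\sgn(\bJ)=(-1)^{d\sum|\pi_l|}$. Since $d\ell(\ell+k/d)=\ell(n+k)$, formula \eqref{eq:C3} follows from MacMahon's count of plane partitions.
\end{proof}

\section{Further Questions}\label{sec:questions}

Theorem \ref{thm:cond} holds more generally than the applications we have made of it. We close with some cases that remain open.

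\begin{problem}
When $X$ is not Calabi--Yau, the $K$-theoretic weights of a given charge may change by different signs under $a_j\mapsto a_j+2\pi\ii$. In rank one, a related square root problem is solved in \cite{NO} by twisting with a determinant line bundle. Find a twist for which Coulomb independence holds in all ranks and all charges when $-K_X$ is nef.
\end{problem}

\begin{problem}
For an inadmissible charge, the elliptic weights have different multipliers, and we cannot exclude poles at the $\varpi$-translates of the hyperplanes \eqref{eq:hyp}. Lemma \ref{lem:diag} still applies. Can one describe the residues at these poles, and so determine $\ZE_{n,\gamma}$?
\end{problem}

\begin{problem}
The operator $\partial_\nu$ in the proof of Theorem \ref{thm:cond} has the form of a localization formula on $\PP^1$. Construct a moduli space of framed sheaves of rank $n$ on $X$, with a virtual class, whose fixed points are the tuples of $\cP_{n,\gamma}$ and whose geometry accounts for these formulas.
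\end{problem}

\begin{problem}
The proof of Proposition \ref{prop:Ext} adapts to toric fourfolds, with the disc replaced by a ball of dimension three. The bound \eqref{eq:planar} then fails, since a component may have cavities. Is there a form of condensation for solid partitions which works for the square root weights of Calabi--Yau fourfolds?
\end{problem}

\begin{thebibliography}{DNPZ22}

\bibitem[AK09]{AK}
H.~Awata and H.~Kanno, \emph{Quiver matrix model and topological partition function in six dimensions}, J. High Energy Phys. 07 (2009), 076.

\bibitem[BBPT19]{BBPT}
F.~Benini, G.~Bonelli, M.~Poggi, and A.~Tanzini, \emph{Elliptic non-Abelian Donaldson--Thomas invariants of $\C^3$}, J. High Energy Phys. 07 (2019), 068.

\bibitem[BY25]{BY}
T.~Benko and B.~Young, \emph{Double boxes and double dimers}, arXiv:2502.02980.

\bibitem[DNPZ22]{DNPZ}
M.~Del Zotto, N.~Nekrasov, N.~Piazzalunga, and M.~Zabzine, \emph{Playing with the index of M-theory}, Comm. Math. Phys. 396 (2022).

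\bibitem[FMR21]{FMR}
N.~Fasola, S.~Monavari, and A.~T. Ricolfi, \emph{Higher rank K-theoretic Donaldson--Thomas theory of points}, Forum Math. Sigma 9 (2021), e15.

\bibitem[Ful93]{Ful}
W.~Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem[GKY18]{GKY}
A.~Gholampour, M.~Kool, and B.~Young, \emph{Rank 2 sheaves on toric 3-folds: classical and virtual counts}, Int. Math. Res. Not. (2018).

\bibitem[JWY21]{JWY}
H.~Jenne, G.~Webb, and B.~Young, \emph{Double-dimer condensation and the PT-DT correspondence}, arXiv:2109.11773.

\bibitem[Kuo04]{Kuo}
E.~H. Kuo, \emph{Applications of graphical condensation for enumerating matchings and tilings}, Theoret. Comput. Sci. 319 (2004), 29--57.

\bibitem[LMNT14]{LMNT}
M.~Leoni, G.~Musiker, S.~Neel, and P.~Turner, \emph{Aztec castles and the dP3 quiver}, J. Phys. A 47 (2014), 474011.

\bibitem[LP07]{LP}
T.~Lam and P.~Pylyavskyy, \emph{Cell transfer and monomial positivity}, J. Algebraic Combin. 26 (2007), 209--224.

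\bibitem[MNOP06]{MNOP}
D.~Maulik, N.~Nekrasov, A.~Okounkov, and R.~Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory, I}, Compos. Math. 142 (2006), 1263--1285.

\bibitem[MS05]{MS}
E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem[NO16]{NO}
N.~Nekrasov and A.~Okounkov, \emph{Membranes and sheaves}, Algebr. Geom. 3 (2016), 320--369.

\bibitem[RS22]{RS}
R.~Ramkumar and A.~Sammartano, \emph{On the tangent space to the Hilbert scheme of points in $\PP^3$}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[Spe07]{Spe}
D.~E. Speyer, \emph{Perfect matchings and the octahedron recurrence}, J. Algebraic Combin. 25 (2007), 309--348.

\end{thebibliography}

\end{document}
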